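\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{corIntro}[thmIntro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\e}{\epsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\Ddim}{Ddim}
\DeclareMathOperator{\ord}{ord}
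\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Isomorphic extensions and the small boundary property]{Isomorphic Extensions and the Small Boundary Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an action of a countable group on a compact metrizable space which admits an isomorphic zero-dimensional extension has the small boundary property. The converse is well known, so the two conditions are equivalent. This answers two questions of Downarowicz and Karpel. For amenable groups we also show that zero mean dimension passes to a factor whenever the factor map is countable-to-one almost everywhere for each invariant measure. By the same method, mean dimension and Meyerovitch's dynamical dimension are invariant under isomorphic extensions. As an application, a homeomorphism almost embeds into a cubical shift if and only if its dynamical dimension is finite.
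\end{abstract}

\maketitle

\section{Introduction}

Many constructions in topological dynamics can be carried out only on zero-dimensional spaces, and they reach a general system through a zero-dimensional extension. Their value then depends on how much the extension preserves. Downarowicz and Huczek showed that every homeomorphism of a compact metrizable space has a zero-dimensional extension with the same simplex of invariant measures and the same entropy function \cite{DH}. One would like more, namely an \emph{isomorphic} extension, for which the factor map is a measure-theoretic isomorphism with respect to every invariant measure. The purpose of this paper is to determine when such an extension exists.

The standard sufficient condition is the \emph{small boundary property} \cite{LW}: the topology has a basis of sets whose boundaries are null for all invariant measures. Cutting the space along these boundaries gives an isomorphic zero-dimensional extension (see \cite[Fact 2.2]{BD}). Burguet and Downarowicz leave open whether the class of systems with such an extension is larger \cite[Section 2.3]{BD}. In their survey of zero-dimensional dynamics, Downarowicz and Karpel ask the following \cite[Question 2.17(1) and (3)]{DK}.
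\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} Does every aperiodic system have an isomorphic zero-dimensional extension?
\item\label{Q2} If not, is the existence of such an extension equivalent to the small boundary property?
\end{enumerate}

The closest earlier result is due to Kerr and Szab\'o, who characterize the small boundary property by the existence of a zero-dimensional extension in which almost every fibre is a single point \cite[Theorem 5.5]{KS}. This condition on the fibres is a real restriction, since an isomorphic extension need not have any singleton fibre \cite{DG}. The definition of an isomorphic extension only provides a Borel inverse for each measure separately, with no apparent uniformity.

A similar passage from individual measures to a uniform statement is at the heart of the theorem of Kopsacheilis, Liao, Tikuisis and Vaccaro that uniform property $\Gamma$ of the pair $(C(X)\subseteq C(X)\rtimes G)$ implies the small boundary property \cite{KLTV} (see also \cite{EN}). We adapt their local-to-global argument to extensions. Our first result answers \ref{Q2} affirmatively, for every countable group and without any freeness assumption.

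\begin{thmIntro}[Theorem \ref{thm:iso}]\label{thmA}
Let a countable group $G$ act on a compact metrizable space $X$. The following are equivalent:
\begin{enumerate}
\item The action has the small boundary property.
\item The action has an isomorphic zero-dimensional extension.
\end{enumerate}
\end{thmIntro}

For free actions of infinite amenable groups, both conditions are therefore equivalent to uniform property $\Gamma$ of $(C(X)\subseteq C(X)\rtimes G)$, by \cite[Theorem A]{KLTV}.

Theorem \ref{thmA} shows that positive mean dimension rules out isomorphic zero-dimensional extensions. It rules out much more, as the next result shows.

\begin{thmIntro}[Theorem \ref{thm:countable}]\label{thmB}
Let $G$ be a countably infinite amenable group and let $\pi\colon Y\to X$ be a factor map between actions of $G$ on compact metrizable spaces. Suppose that for every invariant measure on $Y$ there is a Borel set of full measure which meets each fibre of $\pi$ in a countable set. If $\mdim(Y)=0$, then $\mdim(X)=0$.
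\end{thmIntro}

This applies, for instance, whenever all fibres of $\pi$ are countable. The hypothesis cannot be weakened to the vanishing of relative entropy, because of \cite{DH}. We obtain two kinds of counterexample to \ref{Q1}, from the systems constructed in \cite{LW} and in \cite{DL}.

\begin{corIntro}[Corollary \ref{cor:examples}]\label{corC}
There is an aperiodic minimal homeomorphism for which every zero-dimensional extension carries an invariant measure whose conditional measures on the fibres are not purely atomic. There is also an aperiodic isometry of a compact metric space which has no isomorphic zero-dimensional extension.
\end{corIntro}

Meyerovitch recently introduced a \emph{dynamical dimension}, $\Ddim$, which vanishes exactly for systems with the small boundary property \cite{Mey}. Theorem \ref{thmA} thus has a quantitative form.

\begin{thmIntro}[Theorem \ref{thm:invariance}]\label{thmD}
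If $\pi\colon Y\to X$ is an isomorphic extension of actions of a countable group $G$, then $\Ddim(Y)=\Ddim(X)$. If $G$ is infinite and amenable, then also $\mdim(Y)=\mdim(X)$.
\end{thmIntro}

The same proof gives a converse to the almost embedding theorem of \cite{Mey}; see Corollary \ref{cor:almost}.

All our arguments follow the plan of \cite[Proposition 4.5]{KLTV}. One looks for disjoint open sets of small diameter which almost fill the space, finds them for one invariant measure at a time, and glues finitely many of these local solutions. In \cite{KLTV} the gluing uses complemented partitions of unity, a tool originating in \cite{CETWW}. These are obtained by first constructing a partition of unity of positive elements and then turning it into projections by means of uniform property $\Gamma$.

We cannot assume property $\Gamma$, as it is equivalent to our conclusion. We glue with scalar weights instead. In general a convex combination of local solutions is useless, because different solutions cut the space in different places. For an isomorphic extension, however, all local solutions approximate one and the same clopen partition upstairs, and so does their average.

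Theorem \ref{thmB} needs a second idea, since a point now has several relevant preimages and their number is not bounded uniformly over the measures. A local solution is a continuously varying list of the names of these preimages along a Rokhlin tower, and the height of the tower depends on the measure. We charge each name a cost which decreases with the height, so that lists at all heights can be averaged at once. The resulting positive functions are then turned into disjoint open sets by using a different threshold on each level of each tower. This step plays the role of the projectionization in \cite[Lemma 3.10]{KLTV}. Varying thresholds are familiar from general position arguments in mean dimension theory \cite{LW,Lin,Mey}.

Our results concern extensions. They do not decide the related question, also discussed in \cite{DK}, of whether every aperiodic system has a zero-dimensional model with the same invariant measures up to isomorphism, when no factor map is required. Nor do we know whether $\mdim(X)\le\mdim(Y)$ holds in the setting of Theorem \ref{thmB} when $\mdim(Y)>0$.

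\subsection*{Summary of the paper}
Section \ref{sec:prelim} fixes terminology. Section \ref{sec:dim} collects the facts we need on the small boundary property, mean dimension and dynamical dimension. Section \ref{sec:ltg} contains the two local-to-global arguments. The results stated above are deduced in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a countable discrete group. A \emph{$G$-system} is a nonempty compact metrizable space $X$ with an action of $G$ by homeomorphisms, and we fix a compatible metric on it. We write $M_G(X)$ for the weak$^*$ compact convex set of invariant Borel probability measures, and $\mu(f)$ for $\int f\,d\mu$. We tacitly assume that the systems in our statements carry invariant measures. This is automatic for amenable $G$, and without it both conditions in Theorem \ref{thmA} hold trivially.

We will often use the following form of Dini's theorem. If bounded upper semicontinuous functions $h_n$ on $X$ decrease pointwise to a bounded function $h$, then
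\begin{equation}\label{eq:dini}
\lim_{n\to\infty}\ \sup_{\mu\in M_G(X)}\mu(h_n)=\sup_{\mu\in M_G(X)}\mu(h).
\end{equation}
In particular, a closed set $Z$ with $\sup_\mu\mu(Z)<\e$ has an open neighbourhood $N$ with $\sup_\mu\mu(N)<\e$.

An \emph{extension}, or \emph{factor map}, is a continuous equivariant surjection $\pi\colon Y\to X$. It \emph{lifts measures} if $\pi_*M_G(Y)=M_G(X)$, which is always the case when $G$ is amenable.

\begin{defn}\label{def:iso}
Let $\pi\colon Y\to X$ be continuous and equivariant, and let $\nu\in M_G(Y)$. We say that $\pi$ is \emph{one-to-one modulo $\nu$} (respectively, \emph{countable-to-one modulo $\nu$}) if some Borel set of full $\nu$-measure meets every fibre of $\pi$ in at most one point (respectively, in a countable set). An extension is \emph{isomorphic} if it lifts measures and is one-to-one modulo every $\nu\in M_G(Y)$.
\end{defn}

Let $\mu=\pi_*\nu$ and let $\nu=\int\nu_x\,d\mu(x)$ be the disintegration of $\nu$ over $X$. By uniqueness, $\nu_{sx}=s_*\nu_x$ for all $s\in G$ and almost all $x$. The map $\pi$ is one-to-one modulo $\nu$ if and only if almost every $\nu_x$ is a point mass, that is, $\pi\colon(Y,\nu)\to(X,\mu)$ is an isomorphism. It is countable-to-one modulo $\nu$ if and only if almost every $\nu_x$ is purely atomic.

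\begin{remark}
One may instead define an isomorphic extension by asking that $\pi_*$ be bijective and that $\pi$ be an isomorphism for every ergodic measure. This is the same notion. If $\pi$ is one-to-one modulo $(\nu_1+\nu_2)/2$ and $\pi_*\nu_1=\pi_*\nu_2$, then $\nu_1=\nu_2$, which gives one direction. For the other, let $\lambda$ be an ergodic measure on $\{(y,y'):\pi(y)=\pi(y')\}$. Its marginals are ergodic and have the same image, so they are equal, and hence $\lambda$ is carried by the diagonal. By ergodic decomposition the same holds for $\int\nu_x\times\nu_x\,d\mu(x)$, for any $\nu\in M_G(Y)$. Thus almost every $\nu_x$ is a point mass.
\end{remark}

A \emph{clopen castle} in a $G$-system is a finite family of pairs $(B,S)$, with $B$ clopen and $S\subseteq G$ finite, such that all the sets $sB$ with $s\in S$ are pairwise disjoint. We call $B$ a \emph{base}, $S$ a \emph{shape} and $sB$ a \emph{level}. The complement of the union of the levels is the \emph{remainder}. Every countable group has a free action on a zero-dimensional compact metrizable space \cite{HM}, and for such actions the following is standard.

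\begin{lemma}\label{lem:castle}
Let $G$ be infinite and let $\Omega$ be a free zero-dimensional $G$-system.
\begin{enumerate}
\item\label{castle1} For every $L\in\mathbb N$ there is a clopen castle in $\Omega$ with empty remainder whose shapes have at least $L$ elements.
\item\label{castle2} If $G$ is amenable and $\e>0$, there are clopen castles in $\Omega$ with arbitrarily left invariant shapes whose remainder has measure less than $\e$ for all invariant measures.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{castle1}, choose $F\subseteq G$ with $e\in F$ and $|F|=L$. Partition $\Omega$ into clopen sets $A_1,\dots,A_r$, each having pairwise disjoint $F$-translates. Set $B_0=\emptyset$, $B_i=B_{i-1}\cup(A_i\setminus F^{-1}FB_{i-1})$ and $B=B_r$. Then the $F$-translates of $B$ are pairwise disjoint and $F^{-1}FB=\Omega$. Order $F^{-1}F$ so that the elements of $F$ come first. For $b\in B$, let $S(b)$ be the set of those $s\in F^{-1}F$ for which $sb\notin tB$ whenever $t$ precedes $s$. The map $b\mapsto S(b)$ is locally constant and $F\subseteq S(b)$. Every point of $\Omega$ is uniquely of the form $sb$ with $b\in B$ and $s\in S(b)$, so partitioning $B$ according to $S(b)$ gives the castle.

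Part \ref{castle2} is \cite[Theorem 3.13]{KS}, where open bases can be shrunk to clopen ones by \eqref{eq:dini}.
\end{proof}

\section{The small boundary property and dimension}\label{sec:dim}

We claim no novelty for the statements in this section. Proofs are included where we need a particular form.

\subsection{The small boundary property}
A $G$-system $X$ has the \emph{small boundary property} if the open sets $U$ with $\mu(\partial U)=0$ for all $\mu\in M_G(X)$ form a basis of the topology. We verify it through the criterion of Kerr and Szab\'o.

\begin{prop}[{\cite[Theorem 5.5]{KS}, \cite[Proposition 3.4]{KLTV}}]\label{prop:criterion}
A $G$-system $X$ has the small boundary property if and only if, for all $\delta,\e>0$, there are finitely many pairwise disjoint open sets of diameter at most $\delta$ whose union has measure greater than $1-\e$ for every $\mu\in M_G(X)$.
\end{prop}

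\subsection{Dynamical dimension and mean dimension}
For a finite cover $\cV$ of $X$, let $\ord(\cV,x)$ be the number of its members containing $x$, minus one. The \emph{dynamical dimension} \cite{Mey} is
\begin{equation}\label{eq:Ddim}
\Ddim(X)=\sup_{\cU}\ \inf_{\cV}\ \sup_{\mu\in M_G(X)}\int\ord(\cV,x)\,d\mu(x),
\end{equation}
where $\cU$ ranges over the finite open covers of $X$ and $\cV$ over the finite open covers refining $\cU$. One may equally let $\cV$ range over finite closed covers refining $\cU$. Indeed, an open cover has a closed shrinking, and \eqref{eq:dini} allows us to replace the members of a closed cover by small neighbourhoods.

\begin{lemma}[{\cite[Theorem 5.1]{Mey}}]\label{lem:zero}
A $G$-system $X$ has the small boundary property if and only if $\Ddim(X)=0$.
\end{lemma}

\begin{proof}
Suppose that $X$ has the small boundary property, and let $\cU$ and $\e>0$ be given. Proposition \ref{prop:criterion} and \eqref{eq:dini} provide disjoint open sets, each inside a member of $\cU$, and an open set $N$ containing the rest of $X$ with $\sup_\mu\mu(N)<\e$. Adding the sets $U\cap N$ for $U\in\cU$, we get a refinement of $\cU$ whose order is pointwise at most $|\cU|1_N$. Hence $\Ddim(X)=0$.

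Conversely, if $\Ddim(X)=0$, take a closed cover $F_1,\dots,F_n$ by sets of diameter at most $\delta$ whose order has integral less than $\e$ for all invariant measures. The sets $X\setminus\bigcup_{j\ne i}F_j$ are then as in Proposition \ref{prop:criterion}.
\end{proof}

Now let $G$ be amenable. For a finite open cover $\cU$, let $D(\cU)$ be the least value of $\max_x\ord(\cV,x)$ over its finite open refinements $\cV$, and put $\cU^F=\bigvee_{s\in F}s^{-1}\cU$. The \emph{mean dimension} is
\begin{equation}
\mdim(X)=\sup_{\cU}\ \lim_F\frac{D(\cU^F)}{|F|},
\end{equation}
the limit being taken as the finite set $F\subseteq G$ becomes more and more left invariant \cite{LW}. The next lemma combines Meyerovitch's inequality between the two dimensions \cite[Theorem 9.1]{Mey} with a tower argument in the spirit of \cite[Theorem 6.2]{Lin} and \cite{Niu}.

\begin{lemma}\label{lem:mdim}
Let $G$ be infinite and amenable, and let $\Omega$ be a free zero-dimensional $G$-system. Then $\mdim(X)=\Ddim(X\times\Omega)$ for every $G$-system $X$, where $G$ acts diagonally on the product.
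\end{lemma}

\begin{proof}
We first show that $\mdim(X)\le d\coloneqq\Ddim(X\times\Omega)$. Let $\cU$ be a finite open cover of $X$ and let $\e>0$. Choose a finite partition of unity $\varphi=(\varphi_i)$ on $X\times\Omega$ whose closed supports refine $\{U\times\Omega:U\in\cU\}$ and have an order function $h$ with $\sup_\mu\mu(h)\le d+\e$. Since $h$ is upper semicontinuous, every sufficiently invariant $F$ satisfies
\[
\sum_{s\in F}h(sz)\le(d+2\e)|F|,\quad z\in X\times\Omega.
\]
Fix $\omega\in\Omega$. The map $x\mapsto(\varphi(sx,s\omega))_{s\in F}$ takes values in a subcomplex of a product of simplices, of dimension at most $(d+2\e)|F|$. Each of its fibres lies in a member of $\cU^F$. Hence $D(\cU^F)\le(d+2\e)|F|$ by \cite[Propositions 2.3 and 2.4]{LW}.

For the reverse inequality, assume that $m\coloneqq\mdim(X)$ is finite. Any open cover of $X\times\Omega$ is refined by the product of a finite open cover $\cU$ of $X$ and a clopen partition of $\Omega$. Intersecting a cover with a clopen partition does not change its order, so it is enough to refine $\{U\times\Omega:U\in\cU\}$. Given $\e>0$, use Lemma \ref{lem:castle}\ref{castle2} to find a clopen castle in $\Omega$ whose shapes satisfy $D(\cU^S)\le(m+\e)|S|$ and whose remainder $R$ has measure less than $\e/|\cU|$ for all invariant measures.

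For each pair $(B,S)$ in the castle, choose a partition of unity $\varphi_1,\dots,\varphi_r$ on $X$ whose closed supports refine $\cU^S$ and have order at most $D(\cU^S)$. Put $\sigma_i=\varphi_1+\dots+\varphi_i$ and $\sigma_0=0$. Pick distinct numbers $\theta_s\in(0,1)$ for $s\in S$, and set
\[
F_{i,s}=\{x\in\supp\varphi_i:\sigma_{i-1}(x)\le\theta_s\le\sigma_i(x)\}.\]
For each $s$ the family $\mathcal F_s=(F_{i,s})_i$ is a closed cover of $X$. For a fixed $x$, the intervals $[\sigma_{i-1}(x),\sigma_i(x)]$ with $x\in\supp\varphi_i$ are consecutive and fill $[0,1]$. They have at most $D(\cU^S)$ junctions, each of which equals at most one $\theta_s$. Therefore
\begin{equation}\label{eq:junction}
\sum_{s\in S}\ord(\mathcal F_s,x)\le D(\cU^S)\le(m+\e)|S|.
\end{equation}
The sets $s(F_{i,s}\times B)$, together with the products of $R$ with the members of a closed shrinking of $\cU$, form a closed cover of $X\times\Omega$ refining the given one. By \eqref{eq:junction}, the integral of its order against any invariant measure $\mu$ is at most
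\[
\sum_{(B,S)}(m+\e)|S|\,\mu(X\times B)+|\cU|\,\mu(X\times R)\le m+2\e.\qedhere
\]
\end{proof}

\section{Local-to-global arguments}\label{sec:ltg}

Our gluing device is a minimax lemma. Condition \eqref{eq:input} below is the hypothesis under which complemented partitions of unity are applied in \cite[Definition 4.1]{KLTV}. For a convex problem, a partition of unity made of scalars is enough.

\begin{lemma}\label{lem:glue}
Let $Y$ be a $G$-system and let $\cL$ be a convex subset of a real vector space. Suppose that $a_g\in C(Y,\R)$ is given for each $g\in\cL$, and that $g\mapsto a_g(y)$ is convex for every $y\in Y$. Let $\e>0$. If for each $\nu\in M_G(Y)$ there is $g\in\cL$ with $\nu(a_g)<\e$, then there is a single $g\in\cL$ with $\sup_\nu\nu(a_g)<\e$.
\end{lemma}

\begin{proof}
By compactness there are $g_1,\dots,g_k\in\cL$ such that
\begin{equation}\label{eq:input}
\min\{\nu(a_{g_1}),\dots,\nu(a_{g_k})\}<\e,\quad\nu\in M_G(Y).
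\end{equation}
The compact convex set $\{(\nu(a_{g_i}))_{i=1}^k:\nu\in M_G(Y)\}$ is thus disjoint from $[\e,\infty)^k$, and a linear functional separates the two strictly. This functional is bounded below on $[\e,\infty)^k$, so its coefficients $t_i$ are nonnegative, and we may normalize them to have sum one. Then $\sup_\nu\sum_it_i\nu(a_{g_i})<\e$, and we take $g=\sum_it_ig_i$.
\end{proof}

\subsection{One-to-one maps}
Let $\Delta_n\subseteq\R^n$ be the simplex of probability vectors. The following proposition is a commutative relative of the Stone--Weierstrass type results for tracially complete $C^*$-algebras in \cite{CCEGSTW}.

\begin{prop}\label{prop:approx}
Let $\pi\colon Y\to X$ be a continuous equivariant map which is one-to-one modulo every $\nu\in M_G(Y)$. For each continuous $f\colon Y\to\Delta_n$ and each $\eta>0$, there is a continuous $g\colon X\to\Delta_n$ such that
\begin{equation}\label{eq:approx}
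\sup_{\nu\in M_G(Y)}\int\|f(y)-g(\pi(y))\|_\infty\,d\nu(y)<\eta.
\end{equation}
\end{prop}

\begin{proof}
For a fixed $\nu$, we have $f=f'\circ\pi$ almost everywhere for some Borel map $f'\colon X\to\Delta_n$. Approximate $f'$ in $L^1(\pi_*\nu)$ by a continuous map into $\R^n$ and compose it with a Lipschitz retraction onto $\Delta_n$. This gives a map $g$ for which the integral in \eqref{eq:approx} is less than $\eta$ at $\nu$. Now apply Lemma \ref{lem:glue} with $\cL=C(X,\Delta_n)$ and $a_g=\|f-g\circ\pi\|_\infty$.
\end{proof}

\subsection{Countable-to-one maps}
The next proposition is the main step towards Theorem \ref{thmB}. It does not require amenability.

\begin{prop}\label{prop:countable}
Let $G$ be infinite and let $X$ be a $G$-system with a free zero-dimensional factor. Suppose that $X$ has a zero-dimensional extension $\pi\colon Y\to X$ which lifts measures and is countable-to-one modulo every $\nu\in M_G(Y)$. Then $X$ has the small boundary property.
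\end{prop}

\begin{proof}
We check the criterion of Proposition \ref{prop:criterion}. Fix $\delta,\e>0$ and a clopen partition $\cP$ of $Y$ such that $\pi(P)$ has diameter at most $\delta/3$ for all $P\in\cP$. For each $n\ge1$, Lemma \ref{lem:castle}\ref{castle1} gives a clopen castle $\mathcal C_n$ in $X$ with empty remainder whose shapes have at least $4^n$ elements. The union of its bases has measure at most $4^{-n}$ for every invariant measure.

A \emph{name of order $n$} is a triple $w=(B_w,S_w,(P_{w,s})_{s\in S_w})$, with $(B_w,S_w)\in\mathcal C_n$ and $P_{w,s}\in\cP$, for which the clopen set
\[
C_w\coloneqq\pi^{-1}(B_w)\cap\bigcap_{s\in S_w}s^{-1}P_{w,s}
\]
is nonempty. Let $\cW_n$ be the finite set of names of order $n$, and let $\cW$ be the disjoint union of the $\cW_n$. For each $n$,
\begin{equation}\label{eq:partition}
Y=\bigsqcup_{w\in\cW_n}\ \bigsqcup_{s\in S_w}sC_w.
\end{equation}
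The compact set $\pi(C_w)$ is contained in the open set
\[
O_w\coloneqq\{x\in X:\dist(sx,\pi(P_{w,s}))<\delta/3\text{ for all }s\in S_w\}.
\]

Let $\cL$ be the convex set of families $g=(g_w)_{w\in\cW}$ of continuous functions $X\to[0,1]$ such that $g_w$ vanishes outside $O_w$ and only finitely many $g_w$ are nonzero. For $g\in\cL$ define
\begin{align}
c_g(y)&\coloneqq\sum_{n\ge1}\ \sum_{w\in\cW_n}\ \sum_{s\in S_w}1_{sC_w}(y)\,g_w(\pi(s^{-1}y)),\label{eq:cg}\\
a_g&\coloneqq(1-c_g)_++\sum_{n\ge1}2^{n+2}\sum_{w\in\cW_n}g_w\circ\pi.\label{eq:ag}
\end{align}
These functions are continuous on $Y$, and $a_g(y)$ is convex in $g$. By \eqref{eq:partition}, each $n$ contributes at most one nonzero term to \eqref{eq:cg}. The first term of \eqref{eq:ag} measures the failure of $g$ to list the name of $y$, and the second is the cost of the list.

\begin{claim}
For every $\nu\in M_G(Y)$ there is $g\in\cL$ with $\nu(a_g)<\e/2$.
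\end{claim}

\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\blacksquare$}
Put $\mu=\pi_*\nu$ and disintegrate $\nu=\int\nu_x\,d\mu(x)$. The Borel sets
\[
Y_k\coloneqq\{y\in Y:\nu_{\pi(y)}(\{y\})\ge1/k\}
\]
are $G$-invariant up to $\nu$-null sets. They increase to a set of full measure, since almost every $\nu_x$ is purely atomic. Choose $k$ with $\nu(Y_k)>1-\e/4$, and then $n$ with $2^{n+2}k4^{-n}<\e/4$. For $w\in\cW_n$ set
\[
E_w\coloneqq\{x\in\pi(C_w):\nu_x(C_w)\ge1/k\}.
\]
The sets $C_w$ with $w\in\cW_n$ are disjoint, so no point lies in more than $k$ of the sets $E_w$. Since $E_w\subseteq B_w$, it follows that
\begin{equation}\label{eq:cost}
\sum_{w\in\cW_n}\mu(E_w)\le k4^{-n}.
\end{equation}

Let $h_w=1_{E_w}$ for $w\in\cW_n$ and $h_w=0$ for all other $w$. Define Borel functions $c_h$ and $a_h$ by \eqref{eq:cg} and \eqref{eq:ag}. If $y\in C_w\cap Y_k$, then $\pi(y)\in E_w$. Hence $c_h=1$ on each set $s(C_w\cap Y_k)$ with $w\in\cW_n$ and $s\in S_w$. By \eqref{eq:partition} and the invariance of $Y_k$, these sets cover $Y_k$ up to a null set. Together with \eqref{eq:cost}, this gives
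\[
\nu(a_h)\le1-\nu(Y_k)+2^{n+2}k4^{-n}<\e/2.
\]

For $w\in\cW_n$, approximate $h_w$ in $L^1(\mu)$ by a continuous function $X\to[0,1]$. Multiply this by a Urysohn function which is $1$ on $\pi(C_w)$ and $0$ outside $O_w$, and call the result $g_w$. The multiplication does not increase the distance to $h_w$, because $E_w\subseteq\pi(C_w)$. Put $g_w=0$ for all other $w$. Then $g\in\cL$ and
\[
|\nu(a_g)-\nu(a_h)|\le\sum_{w\in\cW_n}(|S_w|+2^{n+2})\|g_w-h_w\|_{L^1(\mu)},
\]
so a sufficiently good approximation proves the claim.
\end{proof}

By Lemma \ref{lem:glue} we can fix $g\in\cL$ with
\begin{equation}\label{eq:global}
\nu(a_g)<\e/2,\quad\nu\in M_G(Y).
\end{equation}
It remains to turn $g$ into disjoint open sets. For each $n$ and each $w\in\cW_n$ with $g_w\ne0$, choose pairwise distinct numbers $\theta_{w,s}\in(2^{-n-2},2^{-n-1})$ for $s\in S_w$, and set
\[
V_{w,s}\coloneqq s\{x\in X:g_w(x)>\theta_{w,s}\}.
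\]
These are finitely many open sets. Each $V_{w,s}$ lies in $sO_w$, hence within distance $\delta/3$ of $\pi(P_{w,s})$, and so it has diameter at most $\delta$.

Let $\mu\in M_G(X)$ and choose $\nu\in M_G(Y)$ with $\pi_*\nu=\mu$. The boundary of $V_{w,s}$ is contained in $s\{g_w=\theta_{w,s}\}$. As $\mu$ is invariant and the thresholds are distinct, for $w\in\cW_n$ we have
\begin{equation}\label{eq:boundary}
\sum_{s\in S_w}\mu(\partial V_{w,s})\le\sum_{s\in S_w}\mu(\{g_w=\theta_{w,s}\})\le\mu(\{g_w>2^{-n-2}\})\le2^{n+2}\mu(g_w).
\end{equation}
Suppose next that $c_g(y)>1/2$. Since $\sum_{n\ge1}2^{-n-1}=1/2$, the contribution of some $n$ to \eqref{eq:cg} exceeds $2^{-n-1}$. Thus $g_w(s^{-1}\pi(y))>\theta_{w,s}$ for some $w\in\cW_n$ and $s\in S_w$, which means that $\pi(y)\in V_{w,s}$. Consequently
\begin{equation}\label{eq:uncovered}
\mu\Big(X\setminus\bigcup_{w,s}V_{w,s}\Big)\le\nu(\{c_g\le1/2\})\le2\nu((1-c_g)_+).
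\end{equation}

Enumerate the sets $V_{w,s}$ as $V_1,\dots,V_r$ and put $U_i=V_i\setminus\bigcup_{j<i}\overline{V_j}$. The $U_i$ are pairwise disjoint open sets of diameter at most $\delta$, and their union contains $\bigcup_iV_i\setminus\bigcup_i\partial V_i$. Combining \eqref{eq:boundary} and \eqref{eq:uncovered} with \eqref{eq:ag} and \eqref{eq:global}, we get
\[
\mu\Big(X\setminus\bigsqcup_iU_i\Big)\le2\nu(a_g)<\e.
\]
The sets $U_i$ do not depend on $\mu$, so Proposition \ref{prop:criterion} applies.
\end{proof}

\begin{remark}
The assumption on a free zero-dimensional factor cannot simply be dropped. The trivial action on $[0,1]$ does not have the small boundary property, although it is an at most two-to-one factor of the trivial action on the Cantor set.
\end{remark}

\section{Main results and consequences}\label{sec:main}

We begin with Theorem \ref{thmA}. Its first implication is the known one, and we include the short construction for general groups.

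\begin{thm}\label{thm:iso}
For a $G$-system $X$ the following are equivalent:
\begin{enumerate}
\item\label{iso1} $X$ has the small boundary property.
\item\label{iso2} $X$ has an isomorphic zero-dimensional extension.
\end{enumerate}
\end{thm}

\begin{proof}
\ref{iso1}$\Rightarrow$\ref{iso2}: Choose a countable $G$-invariant basis $\mathcal B$ of open sets whose boundaries are null for all invariant measures. Let $Y$ be the set of pairs $(x,\xi)\in X\times\{0,1\}^{\mathcal B}$ such that, for every $V\in\mathcal B$, we have $\xi(V)=1$ if $x\in V$ and $\xi(V)=0$ if $x\notin\overline V$. This is a closed invariant set. Since $\mathcal B$ is a basis, $\xi$ determines $x$, so $Y$ is zero-dimensional. The projection $\pi\colon Y\to X$ has the equivariant Borel section $x\mapsto(x,(1_V(x))_V)$, so it is onto and lifts measures. It has singleton fibres outside $\bigcup_{V\in\mathcal B}\partial V$, which is null for all invariant measures. Hence $\pi$ is isomorphic.

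\ref{iso2}$\Rightarrow$\ref{iso1}: Let $\pi\colon Y\to X$ be isomorphic with $Y$ zero-dimensional, and let $\delta,\e>0$. Partition $Y$ into nonempty clopen sets $P_1,\dots,P_n$ whose images have diameter at most $\delta/3$. Apply Proposition \ref{prop:approx} to $f=(1_{P_1},\dots,1_{P_n})$ and $\eta=\e/2$, obtaining $g=(g_1,\dots,g_n)$. The open sets
\[
U_i\coloneqq\{x\in X:g_i(x)>1/2\text{ and }\dist(x,\pi(P_i))<\delta/3\}
\]
have diameter at most $\delta$, and they are pairwise disjoint because $\sum_ig_i=1$. If $y\in P_i$ and $\|f(y)-g(\pi(y))\|_\infty<1/2$, then $\pi(y)\in U_i$. By \eqref{eq:approx} and Markov's inequality, $\pi_*\nu(\bigsqcup_iU_i)>1-\e$ for every $\nu\in M_G(Y)$. Since $\pi$ lifts measures, Proposition \ref{prop:criterion} finishes the proof.
\end{proof}

\begin{thm}\label{thm:countable}
Let $G$ be infinite and amenable, and let $\pi\colon Y\to X$ be an extension which is countable-to-one modulo every $\nu\in M_G(Y)$. If $\mdim(Y)=0$, then $\mdim(X)=0$.
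\end{thm}

\begin{proof}
Let $\Omega$ be a free zero-dimensional $G$-system. By Lemmas \ref{lem:mdim} and \ref{lem:zero}, the system $Y\times\Omega$ has the small boundary property. Theorem \ref{thm:iso} therefore gives an isomorphic zero-dimensional extension $\rho\colon Z\to Y\times\Omega$.

Let $\lambda\in M_G(Z)$. Choose a Borel set $E'\subseteq Z$ of full measure on which $\rho$ is injective. Choose also a Borel set $E\subseteq Y$ which has full measure for the image of $\lambda$ in $Y$ and meets every fibre of $\pi$ in a countable set. Then $E'\cap\rho^{-1}(E\times\Omega)$ shows that
\[
(\pi\times\mathrm{id})\circ\rho\colon Z\to X\times\Omega
\]
is countable-to-one modulo $\lambda$. This extension lifts measures because $G$ is amenable. By Proposition \ref{prop:countable}, the system $X\times\Omega$ has the small boundary property, and Lemmas \ref{lem:zero} and \ref{lem:mdim} give $\mdim(X)=0$.
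\end{proof}

We can now answer \ref{Q1}.

\begin{cor}\label{cor:examples}\leavevmode
\begin{enumerate}
\item There is an aperiodic minimal $\Z$-system none of whose zero-dimensional extensions is countable-to-one modulo all of its invariant measures.
\item There is an aperiodic isometry of a compact metric space which has no isomorphic zero-dimensional extension.
\end{enumerate}
\end{cor}

\begin{proof}
Lindenstrauss and Weiss constructed a minimal $\Z$-system of positive mean dimension \cite[Proposition 3.5]{LW}. It is infinite and hence aperiodic, and Theorem \ref{thm:countable} gives the first statement.

A $\Z$-system $X$ has the \emph{marker property} if for every $n$ there is an open set which meets every orbit and has $n$ pairwise disjoint consecutive translates. Dranishnikov and Levin constructed a free action of $\Z$ by isometries without this property \cite[Section 2]{DL}. A free $\Z$-system with the small boundary property has open castles with F{\o}lner shapes and uniformly small remainder \cite[Theorem 3.13]{KS}, and therefore has the marker property \cite[Section 3]{Nar}. So their system does not have the small boundary property, and Theorem \ref{thm:iso} gives the second statement.
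\end{proof}

For minimal homeomorphisms, the two notions of extension lead to the same class.

\begin{cor}
For an infinite minimal $\Z$-system $X$ the following are equivalent:
\begin{enumerate}
\item\label{min1} $\mdim(X)=0$.
\item\label{min2} $X$ has an isomorphic zero-dimensional extension.
\item\label{min3} $X$ has a zero-dimensional extension which is countable-to-one modulo every invariant measure.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite[Theorem 6.2]{Lin}, condition \ref{min1} implies the small boundary property, and hence \ref{min2}. The implication \ref{min2}$\Rightarrow$\ref{min3} is clear, and \ref{min3}$\Rightarrow$\ref{min1} follows from Theorem \ref{thm:countable}.
\end{proof}

\subsection{Invariance of dimension}
The last theorem contains Theorem \ref{thmD}. In its first part, $\pi$ need not be onto.

\begin{thm}\label{thm:invariance}
Let $\pi\colon Y\to X$ be a continuous equivariant map which is one-to-one modulo every $\nu\in M_G(Y)$.
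\begin{enumerate}
\item\label{inv1} We have $\Ddim(Y)\le\Ddim(X)$.
\item\label{inv2} If $\pi$ is an isomorphic extension, then $\Ddim(Y)=\Ddim(X)$.
\item\label{inv3} If $\pi$ is an isomorphic extension and $G$ is infinite and amenable, then $\mdim(Y)=\mdim(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the following construction twice. Given an open cover $V_1,\dots,V_n$ of $Y$ and $\eta>0$, choose a partition of unity $f\colon Y\to\Delta_n$ with $f_i=0$ outside $V_i$. Let $g\colon X\to\Delta_n$ be as in Proposition \ref{prop:approx}, and set
\[
A_i\coloneqq\{x\in X:g_i(x)>\tfrac1{2n}\},\quad
Z\coloneqq\{y\in Y:\|f(y)-g(\pi(y))\|_\infty\ge\tfrac1{2n}\}.
\]
The open sets $A_i$ cover $X$, the set $Z$ is closed, and $\sup_\nu\nu(Z)<2n\eta$. For $y\notin Z$ we have
\begin{equation}\label{eq:good}
f_i(y)\ge\tfrac1n\ \Longrightarrow\ \pi(y)\in A_i\ \Longrightarrow\ y\in V_i.
\end{equation}

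For \ref{inv1}, apply the construction to an arbitrary open cover $V_1,\dots,V_n$ of $Y$. Choose an open set $N\supseteq Z$ with $\sup_\nu\nu(N)<2n\eta$. Choose also a finite open cover $\cW$ of $X$, with each $W\in\cW$ contained in some $A_{i(W)}$, whose order has integral at most $\Ddim(X)+\eta$ for all invariant measures. By \eqref{eq:good}, the sets
\[
\pi^{-1}(W)\cap V_{i(W)}\quad(W\in\cW),\qquad N\cap V_i\quad(1\le i\le n)
\]
form an open cover of $Y$ refining the given one. Its order at $y$ is at most $\ord(\cW,\pi(y))+n1_N(y)$, whose integral is at most $\Ddim(X)+\eta+2n^2\eta$. Letting $\eta\to0$ proves \ref{inv1}.

For \ref{inv2}, let $\cU$ be a finite open cover of $X$ and let $\e>0$. Choose an open cover $\cV=\{V_1,\dots,V_n\}$ of $Y$ whose order has integral at most $\Ddim(Y)+\e$ for all invariant measures, and such that $\pi(V_i)\subseteq U_i$ for some $U_i\in\cU$. Apply the construction to $\cV$ and put $W_i=A_i\cap U_i$. If $y\notin Z$, then by \eqref{eq:good} the point $\pi(y)$ lies in some $W_i$, and it lies in $W_i$ only if $y\in V_i$. In particular, the closed set $X\setminus\bigcup_iW_i$ has its preimage inside $Z$. Since $\pi$ lifts measures, this set has an open neighbourhood $N$ with $\sup_\mu\mu(N)<2n\eta$. The sets $W_i$, together with the sets $N\cap U$ for $U\in\cU$, form an open cover of $X$ refining $\cU$. Its order at $\pi(y)$ is at most
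\[
\ord(\cV,y)+n1_Z(y)+|\cU|1_N(\pi(y)).
\]
Hence the integral of its order against any $\mu\in M_G(X)$ is at most $\Ddim(Y)+\e+2n(n+|\cU|)\eta$. Letting $\eta\to0$ and then $\e\to0$ gives $\Ddim(X)\le\Ddim(Y)$.

For \ref{inv3}, let $\Omega$ be a free zero-dimensional $G$-system. The extension $\pi\times\mathrm{id}\colon Y\times\Omega\to X\times\Omega$ is again isomorphic, so the statement follows from \ref{inv2} and Lemma \ref{lem:mdim}.
\end{proof}

\subsection{Almost embeddings}
Following \cite{Mey}, call a continuous equivariant map an \emph{almost embedding} if it is one-to-one modulo every invariant measure on its domain. Meyerovitch proved that the shift on $([0,1]^d)^{\Z}$ has dynamical dimension $d$, and that a $\Z$-system $X$ with $\Ddim(X)<d/2$ almost embeds into it \cite[Theorems 8.1 and 10.1]{Mey}; see also the account in \cite{Shi}. Together with Theorem \ref{thm:invariance}\ref{inv1}, this gives the following characterization.

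\begin{cor}\label{cor:almost}
If a $\Z$-system $X$ almost embeds into the shift on $([0,1]^d)^{\Z}$, then $\Ddim(X)\le d$. Consequently, $X$ almost embeds into some cubical shift if and only if $\Ddim(X)<\infty$.
\end{cor}

\end{document}
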